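\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{The Number of Edges Needed to Synchronize\\ a Ring of Kuramoto Oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a question of Townsend, Stillman, and Strogatz, who asked how few edges one must add to a ring of $n$ identical Kuramoto oscillators to make it synchronize from almost every initial condition. We prove that $0.236n-1.2$ edges are necessary and that $n/2$ edges suffice. If the network must remain circulant, the answer is $\Theta(n\log n)$. We also show that one cannot certify global synchronization of a circulant network by examining its twisted states. There are circulant networks of degree $O(\log n)$ that contain the ring and have a linearly stable nonsynchronous state, although all of their nonsynchronous twisted states are linearly unstable. These examples come from a stable vortex on the six-dimensional hypercube. As a by-product, we find that the number of stable steady states on a hypercube grows at least doubly exponentially with its dimension.
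\end{abstract}

\section{Introduction}\label{sec:intro}

Synchronization underlies the operation of power grids, cardiac tissue, and many other systems of interacting units. A central goal in the study of such systems is to understand which patterns of connections guarantee synchrony and which ones permit other stable behavior. The standard setting for this question is the Kuramoto model \cite{kuramoto}. See \cite{dorfler,rodrigues} for reviews.

A network of identical oscillators is \emph{globally synchronizing} if almost every initial condition leads to a state in which all phases agree. A ring of five or more oscillators does not have this property. It supports stable \emph{twisted states}, in which the phase advances uniformly around the ring \cite{wsg}.

One way to eliminate such states is to make the network dense. Taylor \cite{taylor} proved that a sufficiently large minimum degree forces global synchronization, and Kassabov, Strogatz, and Townsend \cite{kst} lowered the required degree to $3(n-1)/4$. After further progress \cite{lz,okeeffe}, a recent preprint identifies the critical fraction as $0.6929\ldots$ \cite{critical}.

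Sparse networks are less well understood. Sufficiently good expanders are globally synchronizing \cite{abdalla,mcrae,rew}, and so are wheels \cite{wheels}. Wu \cite{wu} recently studied coupling matrices of rank-width one. By contrast, Carvallo, Groisman, and Mitsche \cite{cgm} showed that a large random $3$-regular graph is not globally synchronizing with high probability.

Townsend, Stillman, and Strogatz \cite{tss} asked how few edges one needs to add to a ring of $n$ oscillators to make it globally synchronizing. For $n=2^m$, they destabilized all nonsynchronous twisted states by adding $O(n\log n)$ edges in a circulant (i.e., rotationally symmetric) pattern. They excluded other attractors only for very small $n$. The best upper bound that we can extract from the literature is $n-2$ edges, which turn the ring into a wheel. We know of no published lower bound, although one of linear order is elementary, because a long path of degree-$2$ nodes can hold a twist.

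In this paper, we determine the required number of edges up to a factor of about $2.1$. It lies between $0.236n-1.2$ and $n/2$. For circulant networks, we show that the order $n\log n$ in \cite{tss} is both necessary and sufficient. We then show that the gap between destabilizing twisted states and synchronizing globally is real, even for circulant networks of logarithmic degree. We do not determine the optimal constants, and we do not decide whether the particular networks in \cite{tss} are globally synchronizing.

We define the model in Section~\ref{sec:model} and collect facts about its linearization in Section~\ref{sec:basic}. In Section~\ref{sec:general}, we prove our bounds for unrestricted networks. In Section~\ref{sec:special}, we treat circulant networks and hypercubes. We discuss the remaining questions in Section~\ref{sec:conclusions}.

\section{The Kuramoto model on a ring with chords}\label{sec:model}

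Let $\cG$ be a connected graph with $n$ nodes and symmetric edge weights $w_{uv}\ge0$. Unless we say otherwise, $\cG$ is simple and each edge has weight $1$. Node $u$ has a phase $\theta_u\in\R/2\pi\Z$, which evolves according to
\begin{equation}\label{eq:model}
\frac{d\theta_u}{dt}=\sum_v w_{uv}\sin(\theta_v-\theta_u)\,.
\end{equation}
We call the right-hand side the \emph{force} at $u$. A state is \emph{steady} if all forces vanish, and it is \emph{synchronous} if all phases are equal. The graph is globally synchronizing if the solution from Lebesgue-almost every initial condition converges to a synchronous state.

The \emph{ring} is the cycle with node set $\Z_n$, and a \emph{chord} is any additional edge. Let $k(n)$ be the least number of chords that make the ring globally synchronizing.

A graph on $\Z_n$ is \emph{circulant} if $w_{uv}=w(v-u)$ for an even function $w$ with $w(0)=0$. We define $k_{\mathrm{circ}}(n)$ in the same way as $k(n)$, except that the resulting graph must be circulant. On a circulant graph, each $p\in\Z_n$ gives a steady state $\theta_u=2\pi pu/n$, which is the \emph{$p$-twisted state}.

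\section{Steady states and their linear stability: Basic tools}\label{sec:basic}

Equation \eqref{eq:model} is the gradient flow of the energy $\sum_{\{u,v\}}w_{uv}(1-\cos(\theta_u-\theta_v))$. Its Jacobian matrix is the negative of a Laplacian matrix with signed weights. The quadratic form of this Laplacian is
\begin{equation}\label{eq:hessian}
H_\theta(f)=\sum_{\{u,v\}}w_{uv}\cos(\theta_u-\theta_v)\,(f_u-f_v)^2\,.
\end{equation}
A steady state is \emph{linearly stable} if $H_\theta(f)>0$ for every nonconstant $f$. It is \emph{linearly unstable} if $H_\theta(f)<0$ for some $f$. The following facts are standard.

\begin{lm}\label{lm:basic}
The following statements hold:
\begin{enumerate}
\item A steady state is linearly stable if $\cos(\theta_u-\theta_v)\ge0$ on every edge and the edges with strict inequality form a connected spanning subgraph.
\item A graph with a linearly stable nonsynchronous state is not globally synchronizing. Such a state persists under small symmetric changes of the weights, including the addition of edges of small weight.
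\item If every nonsynchronous steady state is linearly unstable, then the graph is globally synchronizing.
\end{enumerate}
\end{lm}

\begin{proof}
Statement 1 follows from \eqref{eq:hessian}. Modulo a common rotation of all phases, a linearly stable state is a hyperbolic sink. It thus attracts an open set, and it persists by the Implicit Function Theorem. This gives statement 2. The energy is analytic, so every solution converges to a steady state \cite{loj}. For a smooth gradient flow on a compact manifold, the initial conditions that converge to a critical point with a negative Hessian eigenvalue form a null set \cite[Lemma A.1]{glpr}. This gives statement 3.
\end{proof}

At the $p$-twisted state of a circulant graph, the matrix of \eqref{eq:hessian} is circulant. Its eigenvalues are therefore
\begin{equation}\label{eq:twisted}
\Lambda(p,r)=\sum_{s\in\Z_n}w(s)\cos\frac{2\pi ps}{n}\Bigl(1-\cos\frac{2\pi rs}{n}\Bigr)\,,\qquad r\in\Z_n\,.
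\end{equation}

We next give a sufficient condition for a stable nonsynchronous state to exist. We use the well-known description of steady states by loop flows and winding numbers \cite{dcj,jhsb}. For effective resistances, Thomson's principle, and Foster's theorem, see \cite{lp}.

\begin{prop}\label{prop:resistance}
Let $P$ be a path in $\cG$ with $\ell$ edges, distinct endpoints $a$ and $b$, and interior nodes of degree $2$. Suppose that deleting the edges and interior nodes of $P$ leaves a connected graph $\cG'$. Let $R$ be the effective resistance between $a$ and $b$ in $\cG'$. If
\[
\frac{\pi\ell}{2}+R>2\pi\,,
\]
then $\cG$ has a linearly stable nonsynchronous state.
\end{prop}

\begin{proof}
Let $\sigma(x)=\arcsin x$ for $|x|\le1$ and $\sigma(x)=\pi x/2$ otherwise. For $I\in[0,1)$, minimize $\sum_e\int_0^{j_e}\sigma(x)\,dx$ over all flows $j$ of value $I$ from $b$ to $a$ in $\cG'$. The objective is strictly convex and coercive, so the minimizer is unique and depends continuously on $I$. By optimality, $\sigma(j)$ sums to $0$ around every cycle. There is thus a real function $\phi$ on the nodes of $\cG'$ with
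\[
\sigma(j_{uv})=\phi_v-\phi_u\quad\text{on every edge}\,.
\]
The flow runs towards larger values of $\phi$, so it is acyclic. It therefore decomposes into flows along paths from $b$ to $a$, which gives $|j_e|\le I<1$. Consequently, $j_{uv}=\sin(\phi_v-\phi_u)$ and $|\phi_v-\phi_u|<\pi/2$.

The function $V(I)=\phi_a-\phi_b$ is continuous, and $V(0)=0$. Summation by parts and Thomson's principle yield
\[
I\,V(I)=\sum_e j_e\,\sigma(j_e)\ge\sum_e j_e^2\ge I^2R\,.
\]
Hence, $\ell\arcsin I+V(I)>2\pi$ for $I$ near $1$, and there is some $I\in(0,1)$ with $\ell\arcsin I+V(I)=2\pi$.

For this $I$, set $\theta=\phi$ on $\cG'$ and let $\theta$ increase by $\arcsin I$ along each edge of $P$ from $a$ to $b$. These definitions agree at $b$ modulo $2\pi$. The quantities $\sin(\theta_v-\theta_u)$ form a nonzero circulation on $\cG$, so $\theta$ is a nonsynchronous steady state. It is linearly stable by Lemma~\ref{lm:basic}.
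\end{proof}

\section{Unrestricted chords}\label{sec:general}

\subsection{A lower bound}

Proposition~\ref{prop:resistance} shows that certain effective resistances in a globally synchronizing graph must be small. Foster's theorem converts this into a count of edges.

\begin{thm}\label{thm:lower}
For all $n\ge5$, we have $k(n)\ge0.236n-1.2$.
\end{thm}

\begin{proof}
Let $\cG$ be a globally synchronizing ring with $k$ chords. The $1$-twisted state of the bare ring is linearly stable, so $k\ge1$. The endpoints of the chords divide the ring into at least $2$ and at most $2k$ arcs. The arcs and chords thus partition the $n+k$ edges into at most $3k$ paths. Proposition~\ref{prop:resistance} applies to each such path $P$. Its length $\ell_P$ and the resistance $R_P$ of the rest of the graph therefore satisfy
\[
0<R_P\le(4-\ell_P)\frac{\pi}{2}\,.
\]
In particular, $\ell_P\le3$.

An edge of $P$ lies in parallel with a resistance $\ell_P-1+R_P$, so the effective resistance across it in $\cG$ is $1-1/(\ell_P+R_P)$. Foster's theorem states that the effective resistances across all edges sum to $n-1$. Therefore,
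\[
k+1=\sum_P\frac{\ell_P}{\ell_P+R_P}\,.
\]
For $\ell_P=1$, $2$, and $3$, the summand is at least
\[
\frac{2}{2+3\pi}>0.175\,,\qquad\frac{2}{2+\pi}>0.388\,,\qquad\frac{6}{6+\pi}>0.656\,,
\]
respectively. In each case, it is at least $0.213\,\ell_P-0.038$. We obtain
\[
k+1\ge0.213(n+k)-0.114k\,.
\]
That is, $0.901k\ge0.213n-1$, which implies the claim.
\end{proof}

\subsection{An upper bound}

Write $n=2r+t$ with $r\ge2$ and $t\in\{1,2\}$. The \emph{capped ladder} consists of two paths $u_1,\ldots,u_r$ and $v_1,\ldots,v_r$, the rungs $\{u_j,v_j\}$, and $t$ \emph{cap nodes} that form a clique together with $u_1$ and $v_1$. It has a Hamiltonian cycle, which visits $u_1,\ldots,u_r,v_r,\ldots,v_1$ and then the cap nodes. We take this cycle to be the ring. There are then $r-1$ chords if $t=1$ and $r+1$ chords if $t=2$.

\begin{thm}\label{thm:upper}
Every nonsynchronous steady state of the capped ladder is linearly unstable. Consequently, $k(n)\le n/2$ for all $n\ge5$.
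\end{thm}

\begin{proof}
Let $\theta$ be a steady state with $H_\theta\ge0$. We show that $\theta$ is synchronous. The bound on $k(n)$ then follows from Lemma~\ref{lm:basic}.

\medskip
\textbf{Step 1: The cap nodes have a common phase.}
Let $Z$ be the sum of $e^{\ii\theta}$ over the clique, and let $c$ be a cap node. The imaginary part of $Ze^{-\ii\theta_c}$ is the force at $c$, which is $0$. Its real part is $1+H_\theta(\one_c)\ge1$. Hence, $\theta_c=\arg Z$. We denote this phase by both $\theta_{u_0}$ and $\theta_{v_0}$. We also set $t_0=t$ and $t_j=1$ for $j\ge1$.

\medskip
\textbf{Step 2: The two sides of the ladder mirror each other.}
Fix $0\le j<r$, and let
\[
A=\theta_{u_{j+1}}-\theta_{u_j}\,,\qquad B=\theta_{v_j}-\theta_{v_{j+1}}\,.
\]
Let $S$ consist of the cap nodes and the nodes of the first $j$ rungs. Summing the forces over $S$ gives $\sin A=\sin B$, so $\cos A=\pm\cos B$. Additionally,
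\[
H_\theta(\one_S)=t_j(\cos A+\cos B)\ge0\,.
\]
If this inequality is strict, then $\cos A=\cos B>0$. Otherwise, $\one_S$ lies in the kernel of the positive-semidefinite matrix of $H_\theta$. The row of node $u_{j+1}$ then gives $\cos A=0$, so $\cos B=0$ too. In both cases, $A$ and $B$ are congruent modulo $2\pi$ to a single angle $\gamma_j\in[-\pi/2,\pi/2]$.

\medskip
\textbf{Step 3: A recursion and a stability constraint.}
Set $\gamma_r=0$, $\beta_0=0$, and $\beta_j=\beta_{j-1}+2\gamma_{j-1}$. Then $\beta_j\equiv\theta_{u_j}-\theta_{v_j}$. For $1\le j\le r$, the force at $u_j$ vanishes, so
\begin{equation}\label{eq:recursion}
\sin\gamma_j=t_{j-1}\sin\gamma_{j-1}+\sin\beta_j\,.
\end{equation}
We evaluate $H_\theta$ at $(\one_{u_j}-\one_{v_j})/2$ and bound the contribution of the edges to the next rung (if there is one) by $1/2$. This gives
\begin{equation}\label{eq:constraint}
\cos\beta_j+\tfrac12t_{j-1}\cos\gamma_{j-1}+\tfrac12\ge0\,.
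\end{equation}

\medskip
\textbf{Step 4: Induction along the ladder.}
If $\gamma_0=0$, then \eqref{eq:recursion} shows that every $\gamma_j$ is $0$, so $\theta$ is synchronous. Suppose instead that $\gamma_0\ne0$. Replacing $\theta$ by $-\theta$ if necessary, we assume that $\gamma_0>0$. We claim that
\begin{equation}\label{eq:claim}
0\le\beta_j\le50^\circ\quad\text{and}\quad\beta_j<\gamma_j\qquad\text{for all }0\le j\le r\,.
\end{equation}
This is true for $j=0$. Assume it for $j-1$, and write $\beta=\beta_j$ and $\gamma=\gamma_{j-1}$. We then have
\[
0<\beta\le3\gamma\quad\text{and}\quad\beta\le50^\circ+2\gamma\le230^\circ\,.
\]
We exclude three ranges of $\beta$.
\begin{itemize}
\item Suppose that $50^\circ<\beta\le150^\circ$. By \eqref{eq:recursion}, $\sin\gamma_j\ge\sin(\beta/3)+\sin\beta$. The right-hand side is concave on this interval. It exceeds $1.05$ at $50^\circ$ and $1.26$ at $150^\circ$. Thus, $\sin\gamma_j>1$, which is impossible.
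\item Suppose that $150^\circ<\beta\le210^\circ$. If $j\ge2$, then $\gamma>50^\circ$. If $j=1$, then $\gamma=\beta/2>75^\circ$. Either way, $\frac12t_{j-1}\cos\gamma<0.33$. Because $\cos\beta<-0.86$, this contradicts \eqref{eq:constraint}.
\item Suppose that $210^\circ<\beta\le230^\circ$. Then $j\ge2$ and $\gamma>80^\circ$, so $\frac12t_{j-1}\cos\gamma<0.09$. Because $\cos\beta<-0.64$, this again contradicts \eqref{eq:constraint}.
\end{itemize}
Therefore, $\beta_j\le50^\circ$. Equation \eqref{eq:recursion} now gives $\sin\gamma_j>\sin\beta_j$, so $\gamma_j>\beta_j$. This proves \eqref{eq:claim}. For $j=r$, it contradicts $\gamma_r=0$.
\end{proof}

\begin{remark}
The cap is needed for the first statement of Theorem~\ref{thm:upper}. A plain ladder with an even number of rungs has a steady state with rung differences $\pi/2,-\pi/2,-\pi/2,\pi/2,\pi/2,\ldots$ in which every edge has cosine $0$ or $1$. That state is not linearly unstable.
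\end{remark}

\section{Circulant networks and other special graph topologies}\label{sec:special}

We now require the chords to respect the rotational symmetry of the ring. We first find the order of $k_{\mathrm{circ}}(n)$. We then construct stable states on hypercubes and use them to build circulant networks whose failure to synchronize cannot be detected from their twisted states.

\subsection{The cost of rotational symmetry}

The next theorem combines known tools. The lower bound uses Dirichlet's pigeonhole argument. The upper bound uses random Cayley graphs, as in Alon and Roichman \cite{ar}, together with the following result of Rakoto Endor and Waldspurger \cite{rew} (also see \cite{mcrae}). If the Laplacian eigenvalues $0=\lambda_1\le\cdots\le\lambda_n$ of a graph satisfy $\lambda_n<2\lambda_2$, then every nonsynchronous steady state is linearly unstable.

\begin{thm}\label{thm:circulant}
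For all sufficiently large $n$,
\[
n\bigl(\log_4n-\tfrac32\bigr)\le k_{\mathrm{circ}}(n)\le20\,n\ln n\,.
\]
\end{thm}

\begin{proof}
Consider a circulant graph that contains the ring and has steps $\pm s_1,\ldots,\pm s_d$, where these $d$ pairs are distinct. Suppose that $n>4^d$. Two of the $n$ points $(ps_1/n,\ldots,ps_d/n)\bmod1$ then lie in the same half-open cube of side $1/4$. Their difference gives $p\ne0$ with $\cos(2\pi ps_j/n)>0$ for all $j$, so the $p$-twisted state is linearly stable. Global synchronization thus requires $d\ge\log_4n$. The degree is at least $2d-1$, which gives the lower bound.

For the upper bound, let $d=\lceil19\ln n\rceil$ and choose $z_1,\ldots,z_d\in\Z_n$ independently and uniformly. For each $p\ne0$, Hoeffding's inequality gives
\[
\Pr\Bigl(\Bigl|\sum_j\cos\frac{2\pi pz_j}{n}\Bigr|\ge0.33d\Bigr)\le2e^{-0.33^2d/2}\le2n^{-1.03}\,.
\]
With probability tending to $1$, none of these events occurs and the steps $\pm1,\pm z_1,\ldots,\pm z_d$ are distinct. The circulant graph with these steps has $nd$ chords. It satisfies $\lambda_2\ge1.34d$ and $\lambda_n\le2.66d+4$, so $\lambda_n<2\lambda_2$ for large $n$.
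\end{proof}

\subsection{Hypercubes}

Let $\cQ_d$ be the hypercube with node set $\{0,1\}^d$. Paullet and Ermentrout \cite{pe} used symmetry to construct stable rotating waves on square grids. We apply the same idea to a weighted $4\times4$ grid that is a quotient of $\cQ_6$.

\begin{prop}\label{prop:cube}
The hypercube $\cQ_6$ has a linearly stable nonsynchronous state.
\end{prop}

\begin{proof}
By the Intermediate Value Theorem, there exists $\xi\in(0,\pi/4)$ with $2\sin(\pi/4-\xi)=\sin2\xi$. Let $h(0),\ldots,h(3)$ be $-\cot\xi$, $-1$, $1$, and $\cot\xi$, respectively. For $x\in\{0,1\}^6$, put $a=x_1+x_2+x_3$ and $b=x_4+x_5+x_6$, and define
\begin{equation}\label{eq:vortex}
\theta(x)=\arg\bigl(h(a)+\ii\,h(b)\bigr)\,.
\end{equation}

The force at $x$ depends only on $(a,b)$. The maps $a\mapsto3-a$, $b\mapsto3-b$, and $(a,b)\mapsto(b,a)$ are induced by automorphisms of $\cQ_6$. They send $\theta$ to $\pi-\theta$, $-\theta$, and $\pi/2-\theta$, respectively, so they reverse the sign of the force. The force thus vanishes when $a=b$ or $a+b=3$, and it remains only to check $(a,b)=(3,2)$. Such a node has phase $\xi$. Four of its neighbors have phase $\pi/4$, and two have phase $-\xi$. The force is $4\sin(\pi/4-\xi)-2\sin2\xi=0$.

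Call an edge \emph{central} if $a,b\in\{1,2\}$ at both of its endpoints. Central edges have phase difference $\pm\pi/2$. All other edges have phase difference $\pm(\pi/4-\xi)$ or $\pm2\xi$, so their cosines are positive. From any node, we can reach $a\in\{0,3\}$ in at most one step. We can then set the last three coordinates to $0$ and finally set the first three to $0$. This route uses no central edge, so $\theta$ is linearly stable by Lemma~\ref{lm:basic}.
\end{proof}

A switching construction of the kind that Vasil'ev \cite{vasilev} introduced for perfect codes (also see \cite{gg}) multiplies this example.

\begin{cor}\label{cor:many}
Let $d\ge6$ and $r=\lfloor d/6\rfloor$. Up to rotation, $\cQ_d$ has at least $2^{2^{r-1}}$ linearly stable nonsynchronous states.
\end{cor}

\begin{proof}
Divide $6r$ of the coordinates into vectors $y^1,\ldots,y^6\in\Z_2^r$, and let $|y|\in\Z_2$ be the parity of $y$. Let $g:\Z_2^r\to\Z_2$ be any of the $2^{2^{r-1}}$ functions that vanish on odd vectors. Map $\cQ_d$ to $\cQ_6$ by
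\[
x_j=|y^j|+g(y^1+y^2)\quad(j=1,2)\,,\qquad x_j=|y^j|\quad(j\ge3)\,,
\]
and pull back the state \eqref{eq:vortex}.

Flipping $y^1_i$ changes $g(y^1+y^2)$ in the same way as flipping $y^2_i$. One of these two moves therefore flips only $x_1$, and the other flips only $x_2$. Hence, each node has exactly $r$ neighbors above each neighbor of its image, and its other neighbors share its image. The pulled-back state is thus steady. As before, noncentral edges let us reach $a\in\{0,3\}$, then set $y^4,y^5,y^6$ to $0$, and then set all other coordinates to $0$. The state is thus linearly stable.

The states for two different functions $g$ agree wherever $y^1+y^2$ is odd. Where the functions differ, the values of $a$ differ by $2$, so the phases differ. The two states are therefore not rotations of each other.
\end{proof}

\subsection{Circulant networks with stable states that are not twisted}

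\begin{thm}\label{thm:hidden}
There are constants $M$ and $C$ such that, for every sufficiently large multiple $n$ of $M$, some simple circulant graph on $\Z_n$ has the following properties:
\begin{enumerate}
\item It contains the ring and has degree at most $C\ln n$.
\item Every $p$-twisted state with $p\ne0$ is linearly unstable.
\item It has a linearly stable nonsynchronous state, so it is not globally synchronizing.
\end{enumerate}
\end{thm}

\begin{proof}
We build a weighted example of fixed size and then remove the weights. This two-stage strategy follows Canale \cite{canale}. We carry out the second stage with a random lift so that the graph is sparse and circulant.

\medskip
\textbf{Step 1: A product of cliques.}
Choose distinct odd primes $q_1,\ldots,q_6$, and let $M$ be their product. Partition each $\Z_{q_i}$ into sets $A_i(0)$ and $A_i(1)$ whose sizes differ by $1$, and put $\rho_i(\epsilon)=|A_i(\epsilon)|/q_i$. Give the edge of $\cQ_6$ that leaves $x$ in direction $i$ the weight
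\[
c_i(x)=\rho_i(0)\rho_i(1)\prod_{j\ne i}\rho_j(x_j)\,.
\]
All of these weights tend to $2^{-7}$ as the primes grow. By Proposition~\ref{prop:cube} and Lemma~\ref{lm:basic}, we can fix the primes so that this weighted cube has a linearly stable nonsynchronous state $\vartheta$.

Identify $\Z_M$ with $\prod_i\Z_{q_i}$. Set $w(s)=1/q_i$ if the only nonzero coordinate of $s$ is the $i$th, and set $w(s)=0$ otherwise. Define $\chi:\Z_M\to\{0,1\}^6$ by $y_i\in A_i(\chi_i(y))$, and let $\theta=\vartheta\circ\chi$. With $x=\chi(y)$, the force at $y$ is
\[
\sum_i\rho_i(1-x_i)\sin\bigl(\vartheta(x\oplus e_i)-\vartheta(x)\bigr)\,.
\]
This is the force at $x$ in the weighted cube divided by $\prod_j\rho_j(x_j)$, so it vanishes.

To check stability, choose one element of each set $A_i(\epsilon)$ independently and uniformly. This defines a random embedding $\iota$ of $\cQ_6$ in $\Z_M$. There are $Mq_ic_i(x)$ edges above the edge that leaves $x$ in direction $i$. Each has weight $1/q_i$, and $\iota$ selects one of them uniformly. Therefore,
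\[
H_\theta(f)=M\,\mathbb{E}\bigl[H_\vartheta(f\circ\iota)\bigr]+\sum_{\{y,z\}:\,\chi(y)=\chi(z)}w(z-y)(f_y-f_z)^2\,.
\]
Both terms are nonnegative. If both vanish, then $f$ agrees across every edge and is constant. Thus, $\theta$ is linearly stable.

\medskip
\textbf{Step 2: Twisted states and the ring.}
For $p\ne0$, the character $y\mapsto e^{2\pi\ii py/M}$ is nontrivial on some factor $\Z_{q_i}$. Let $r$ index the character that agrees with it on this factor and is trivial on the others. By \eqref{eq:twisted},
\[
\Lambda(p,r)=\frac1{q_i}\sum_{a\in\Z_{q_i}}\cos\frac{2\pi a}{q_i}\Bigl(1-\cos\frac{2\pi a}{q_i}\Bigr)=-\frac12\,.
\]
We now give the steps $\pm1$ a small positive rational weight and clear denominators. We obtain even, nonnegative integer weights $W$ on $\Z_M$ with $W(0)=0$ and $W(1)\ge1$. By continuity, all nonsynchronous twisted states remain linearly unstable. By Lemma~\ref{lm:basic}, there is still a linearly stable nonsynchronous state $\theta^*$.

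Let $D=\sum_sW(s)$ and $\delta=\min_yH_{\theta^*}(\one_y)>0$. Fix
\[
0<\varepsilon<\min\Bigl\{\frac{\delta}{D},\ \frac{1-\cos(\pi/M)}{2}\Bigr\}\,.
\]

\medskip
\textbf{Step 3: A sparse lift.}
Let $n=MN$ and $T=\lceil32\varepsilon^{-2}\ln n\rceil$. Because $M$ is odd, $s\ne-s$ for nonzero $s\in\Z_M$. For one $s$ from each pair $\{s,-s\}$ (including $s=1$), let $S_s$ be a list of $TW(s)$ independent uniform elements of $\Z_n$ that are congruent to $s$ modulo $M$. Replace one element of $S_1$ by $1$, and put $S_{-s}=-S_s$.

If $N\nmid p$, then $e^{2\pi\ii pz/n}$ has mean $0$ on each residue class modulo $M$. By Hoeffding's inequality for the real and imaginary parts, its sum over $S_s$ before the replacement exceeds $\varepsilon TW(s)/2$ in modulus with probability at most $4e^{-\varepsilon^2T/16}\le4n^{-2}$. The replacement changes the sum by at most $2$. The probability of a repeated element is $O(T^2D^2/N)$. For large $n$, we can thus choose the lists to have no repetitions and to satisfy
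\begin{equation}\label{eq:fourier}
\Bigl|\sum_{z\in S_s}e^{2\pi\ii pz/n}\Bigr|\le\varepsilon TW(s)\qquad\text{for all }s\text{ and all }p\text{ with }N\nmid p\,.
\end{equation}
The circulant graph with step set $S=\bigcup_sS_s$ is simple, contains the ring, and has degree $TD$. This proves property 1.

\medskip
\textbf{Step 4: Stability in the lift.}
The state $u\mapsto\theta^*(u\bmod M)$ is steady, because its forces are $T$ times those on $\Z_M$. The matrix of \eqref{eq:hessian} at this state is
\[
\Delta-\sum_sC_sK_s\,.
\]
Here $\Delta$ is diagonal with entries at least $T\delta$, the matrix $C_s$ is diagonal with entries $\cos(\theta^*(u+s)-\theta^*(u))$, and $(K_sf)_u=\sum_{z\in S_s}f_{u+z}$.

This symmetric matrix preserves the space $U$ of $M$-periodic functions, so it also preserves $U^\perp$. On $U$, it acts as $T$ times the matrix of $H_{\theta^*}$. The space $U^\perp$ is spanned by the characters with $N\nmid p$, so $K_s$ has norm at most $\varepsilon TW(s)$ there by \eqref{eq:fourier}. The quadratic form on $U^\perp$ is thus at least $T(\delta-\varepsilon D)\|f\|^2$. This proves property 3.

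If $p\ne0$ and $N\mid p$, then the $p$-twisted state is the lift of a nonsynchronous twisted state on $\Z_M$, and it inherits a negative eigenvalue. If $N\nmid p$, we write
\[
\Lambda(p,p)=\sum_{z\in S}\cos\frac{2\pi pz}{n}-\frac{TD}{2}-\frac12\sum_{z\in S}\cos\frac{4\pi pz}{n}\,.
\]
The first sum is at most $\varepsilon TD$. The last sum is at least $-TD\cos(\pi/M)$. When $N\nmid2p$, this follows from \eqref{eq:fourier}. When $N\mid2p$, it holds because each term is the cosine of a multiple of $2\pi/M$ and $M$ is odd. Therefore,
\[
\Lambda(p,p)\le TD\Bigl(\varepsilon-\frac{1-\cos(\pi/M)}{2}\Bigr)<0\,.
\]
This proves property 2.
\end{proof}

\section{Conclusions and discussion}\label{sec:conclusions}

We studied how many edges it takes to make a ring of identical Kuramoto oscillators globally synchronizing. The answer lies between $0.236n-1.2$ and $n/2$, and rotational symmetry raises it by a factor of order $\log n$. The capped ladder is globally synchronizing with mean degree at most $3$, whereas large random $3$-regular graphs typically are not \cite{cgm}. The placement of the edges is thus decisive at this density.

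Several questions remain. Our lower bound uses only states that carry a single twist along one path, so states with several twists may improve it. We offer the following conjecture.

\begin{conj}
The ratio $k(n)/n$ converges as $n\to\infty$.
\end{conj}

The particular networks of Townsend, Stillman, and Strogatz \cite{tss} also remain undecided. Theorem~\ref{thm:hidden} shows that a proof of their global synchronization must use more than the instability of their twisted states. However, our construction splits $\Z_M$ into coprime factors, so it does not apply when $n$ is a power of $2$. Finally, Corollary~\ref{cor:many} covers all hypercubes of dimension at least $6$. It would be interesting to know whether $\cQ_4$ and $\cQ_5$ are globally synchronizing.

\end{document}
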